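\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\var}{\mathrm{var}}
\begin{document}

\title{A Uniformly Valid Chow Test with Oracle Power in the Presence of Heteroscedasticity, Autocorrelation, and Unknown Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Chow test whose statistic is asymptotically chi-square uniformly over the persistence of both the regressors and the regression error. Each series may be stationary, mildly integrated, local to unity, or integrated, so the regression may be stationary, cointegrating, or spurious. The regressors may be endogenous, and the short-run dependence is nonparametric. No unit root or cointegration pretest is used. In Gaussian models, the test is asymptotically equivalent to the optimal test of an oracle who knows all the dynamics, provided that the error root is much further than $T^{-1/2}$ from unity. For slope breaks, the equivalence also holds in spurious regressions, and the oracle rate is attained for all roots.
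\end{abstract}

\section{Introduction}

The Chow (1960) test asks whether regression coefficients change at a given date. With time series data, it has to be made heteroscedasticity and autocorrelation robust (HAR). Sun and Wang (2019) do this with a series variance estimator and obtain a standard F limit. Their theory requires weakly dependent regressors and errors, and their simulations show what happens near the edge of that assumption. When both series have an autoregressive root of $0.9$ and $T=100$, their 5\% test with data-driven smoothing rejects a true null about 21\% of the time. Persistence is mistaken for a break.

One would like a single test that is valid at every degree of persistence and gives up no power for this robustness. There are reasons to doubt that one exists. Conventional HAR tests break down under strong autocorrelation (Preinerstorfer and P\"{o}tscher, 2016), and tests for a mean that guard against it are nonstandard (M\"{u}ller, 2014). If the regressors are endogenous, efficient tests on a cointegrating coefficient can be badly oversized when a root is near one but not equal to it (Elliott, 1998). Uniform remedies based on less persistent instruments (Phillips and Magdalinos, 2009) sacrifice the rate of convergence.

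This study shows that these obstacles can be avoided when the hypothesis concerns a \emph{change} in coefficients. There are three results. First, the proposed Wald statistic has a chi-square limit uniformly over all roots between zero and one, or slightly above one, and over a nonparametric class of short-run dynamics (Theorem \ref{T1}). Second, its standard errors for slope breaks are always of the same order as those of an oracle who knows the dynamics. In Gaussian models, outside a narrow window for the error root, the two tests for a slope break agree with probability tending to one. They also agree for intercept breaks whenever the oracle can estimate such a break consistently (Theorem \ref{T2}). Third, uniform validity extends to a search over finitely many candidate dates (Theorem \ref{T3}).

The construction rests on three observations. Adding leads and lags of the regressors removes endogeneity whatever the roots are. The unknown roots do shift the coefficient on the regressors, which is the source of Elliott's problem, but they shift it equally in the two regimes. Next, a local-to-unity root in the error cannot be estimated well. When the error is that persistent, however, the information about a break lies at high frequencies, where the estimation error is harmless. Finally, quasi-differencing turns a break dummy into an impulse, to which no central limit theorem applies. We therefore instrument the dummy by a short ramp.

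Several ingredients are old. Two-sided projections go back to Sims (1972), and regressions with leads and lags to Saikkonen (1991), Phillips and Loretan (1991), and Stock and Watson (1993). Estimating a whitening filter from a dynamic regression is due to Durbin (1960). Choi, Hu, and Ogaki (2008) use feasible generalized least squares (GLS) to cover cointegrating and spurious regressions. Proving uniformity along subsequences is standard (Andrews, Cheng, and Guggenberger, 2020).

The closest break tests each cover part of the parameter space. Hansen (1992) and Kejriwal and Perron (2010) have exact unit roots in the integrated regressors and stationary errors. Georgiev, Harvey, Leybourne, and Taylor (2018) allow local-to-unity regressors through a fixed regressor bootstrap, but not persistent errors. Vogelsang (1998), Perron and Yabu (2009), and Harvey, Leybourne, and Taylor (2010) allow stationary or integrated errors, but consider only deterministic regressors. Andersen and Varneskov (2022) treat fractionally integrated systems, which are not nested in ours, by local spectral methods. Uniform results such as those of Mikusheva (2007) and Holberg and Ditlevsen (2023) concern constant coefficients. To our knowledge, no earlier break test has been shown to be uniformly valid over the roots of both endogenous regressors and errors.

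Section \ref{S2} describes the model and the test. Section \ref{S3} gives the uniform limit theory, and Section \ref{S4} compares the test with the oracle. Section \ref{S5} considers an unknown date, and Section \ref{S6} concludes. The appendix contains all proofs.

\section{Basic Setting and Test Statistics}\label{S2}

We observe $x_t\in\mathbb{R}^m$ and $Y_t\in\mathbb{R}$ for $t=1,\dots,T$. Let $X_t=(1,x_t')'$ and $D_t=1\{t>\tau\}$, where $\tau=[\lambda T]$ for a known $\lambda\in(0,1)$. The model is
\begin{gather*}
Y_t=X_t'\beta+D_tX_t'\delta+u_t,\qquad x_t=\mu+A\xi_t,\\
\xi_{it}=r_i\xi_{i,t-1}+v_{it}\quad(i=1,\dots,m),\qquad u_t=\rho u_{t-1}+v_{ut},
\end{gather*}
with $\xi_0=0$, $u_0=0$, and $A$ nonsingular. Write $v_{xt}=(v_{1t},\dots,v_{mt})'$. The process $v_t=(v_{xt}',v_{ut})'$ is stationary, and its components may be correlated at all leads and lags. The matrix $A$ permits cointegration among the regressors. If all roots are zero, $(x_t,u_t)$ is a general weakly dependent stationary process.

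The null hypothesis is $H_0:\R\delta=0$, where $\R$ is a $p\times(m+1)$ matrix of rank $p$. We say that $\R$ \emph{involves only slopes} if its first column is zero.

The test uses a lag order $k$, an even ramp length $\ell$, and a block length $b$. Let $L$ be the lag operator, $\Delta=1-L$, and $\cT=\{k+1,\dots,T-k\}$.

\medskip\noindent\textbf{Step 1.} Regress $Y_t$ on $1$, $Y_{t-1},\dots,Y_{t-k}$, and $x_{t-k},\dots,x_{t+k}$ over $k<t\le\tau$. Let $\hat a_j$ be the coefficient on $Y_{t-j}$, and put $\hat a(L)=1-\sum_{j=1}^k\hat a_jL^j$. For every $t\in\cT$, let $Y_t^*$ be $Y_t$ minus its fitted value.

\medskip\noindent\textbf{Step 2.} Define the centered ramp
\[
f_t=\min\Big\{1,\max\Big\{0,\frac12+\frac{t-\tau}{\ell}\Big\}\Big\}-(1-\lambda).
\]
Let $\hat z_t=\hat a(L)(D_tX_t)$. Let $\hat h_t$ be the residual from regressing $\hat a(L)(f_tX_t)$ on $X_{t-k}$ over $\cT$. Estimate $\delta$ by instrumental variables:
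\[
\hat\delta=\hat H^{-1}\sum_{t\in\cT}\hat h_tY_t^*,\qquad \hat H=\sum_{t\in\cT}\hat h_t\hat z_t'.
\]

\noindent\textbf{Step 3.} Let $\hat e_t=0$ for $\tau<t\le\tau+k$ and $\hat e_t=Y_t^*-\hat z_t'\hat\delta$ otherwise. Divide $\cT$ into consecutive blocks $B$ of length $b$, the last one possibly shorter. With $c^{\otimes2}=cc'$, put
\[
\hat\Omega=\sum_B\Big(\sum_{t\in B}\hat h_t\hat e_t\Big)^{\otimes2},\qquad \hat V=\hat H^{-1}\hat\Omega(\hat H')^{-1}.
\]

The Wald statistic is $W_T=W_T(0)$, where
\[
W_T(\delta)=(\hat\delta-\delta)'\R'(\R\hat V\R')^{-1}\R(\hat\delta-\delta).
\]
The statistic may be defined arbitrarily if a matrix to be inverted is singular. This event has vanishing probability.

\section{Uniform Asymptotic Distributions}\label{S3}

Fix constants $\bar C\ge1$, $q>4$, and $\vartheta\in(0,1)$.

\begin{assumption}\label{A1}
The roots $r_1,\dots,r_m,\rho$ lie in $[0,1+\bar C/T]$.
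\end{assumption}

\begin{assumption}\label{A2}
$v_t$ is a time-invariant function of an iid sequence $\{\varepsilon_{t+j}\}_{j\in\mathbb{Z}}$, and:
(i) $Ev_t=0$ and $E|v_t|^q\le\bar C$;
(ii) $\|v_t-E(v_t\mid\varepsilon_{t-j},\dots,\varepsilon_{t+j})\|_4\le\bar C\vartheta^j$ for all $j\ge0$;
(iii) the spectral density matrix of $v_t$ is at least $I/\bar C$ at all frequencies.
\end{assumption}

This is a near-epoch dependence condition, and no martingale structure is required. Stable negative or complex roots can be absorbed into $v_t$.

\begin{lemma}\label{L1}
Under Assumption \ref{A2}, there are filters $\psi(L)=\sum_{j\ge0}\psi_jL^j$, with $\psi_0=1$, and $\pi(L)=\sum_{j\in\mathbb{Z}}\pi_jL^j$ such that
\[
e_t=\psi(L)v_{ut}-\pi(L)'v_{xt}
\]
is white noise and is uncorrelated with $v_{xs}$ for all $s$ and with $v_{us}$ for $s<t$. The coefficients decay geometrically. Both $\omega^2=Ee_t^2$ and $|\psi(z)|$ for $|z|=1$ are bounded away from zero and infinity. All bounds are uniform.
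\end{lemma}

\begin{assumption}\label{A3}
(i) For every finite sum $U_t=c+\sum_{j\ge0}c_j'v_{x,t-j}$, the long run variance of $e_tU_t$ is at least $EU_t^2/\bar C$.
(ii) $E(e_tv_{xs}v_{xs'}')=0$ for all $t,s,s'$.
\end{assumption}

Part (i) is the usual requirement that the scores have a nonsingular long run variance. Part (ii) holds if $\{v_t\}$ and $\{-v_t\}$ have the same law. Kejriwal and Perron (2010) use third-moment conditions of the same kind. The proof shows that (ii) is not needed when $T(1-r_i)\to\infty$ for all $i$. Both parts hold for Gaussian processes. They also hold if $e_t$ is a martingale difference given the path of $v_x$, with conditional variance bounded below. This allows GARCH errors and variances that depend on $v_x$.

\begin{assumption}\label{A4}
$k/\log T\to\infty$, $b\to\infty$, $k(k+b)/\ell\to0$, and $\ell(\ell+k^4)/T\to0$.
\end{assumption}

For example, we may take $k\asymp b\asymp(\log T)^{5/4}$ and $\ell\asymp(\log T)^3$. Larger values such as $b\asymp T^{1/3}$ and $\ell\asymp T^{2/5}$ are also allowed. The choice does not depend on the roots.

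Let $\mathcal{P}_T$ be the set of all models satisfying Assumptions \ref{A1}--\ref{A3}, with $\beta$, $\delta$, $\mu$, and $A$ arbitrary. The rates of convergence vary greatly over this set. Put $\sigma(r)=\max\{1-r,1/T\}^{-1/2}$, $\sigma_i=\sigma(r_i)$, and $\nu=\max\{1-\rho,1/T\}$. Define $N=\mathrm{diag}(n_0,\dots,n_m)$ by
\[
n_0^2=T\nu^2+1/\ell,\qquad n_i^2=T(1+\nu^2\sigma_i^2)\quad(i\ge1).
\]
The slope rate $n_i$ is of order $\sqrt T$ in stationary and spurious regressions and of order $T$ under cointegration.

\begin{lemma}\label{L2}
Let Assumption \ref{A4} hold. Every sequence of models in $\mathcal{P}_T$ with $\mu=0$, $A=I$, and $T\to\infty$ has a subsequence along which
\[
\big(N(\hat\delta-\delta),\,N\hat VN\big)\to^d\big(V^{1/2}\mathcal{Z},\,V\big).
\]
Here $V$ is a random matrix that is positive definite almost surely, and $\mathcal{Z}$ is a standard normal vector independent of $V$.
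\end{lemma}

The law of $V$ depends on local-to-unity parameters that cannot be estimated consistently. Studentization removes them, which leads to the main result.

\begin{theorem}\label{T1}
Let Assumption \ref{A4} hold. Then
\[
\sup_{P\in\mathcal{P}_T}\ \sup_{\R}\ \sup_{c}\ \big|P(W_T(\delta)\le c)-P(\chi^2_p\le c)\big|\to0 .
\]
When $p=1$, the t statistic $\R(\hat\delta-\delta)/(\R\hat V\R')^{1/2}$ is asymptotically standard normal in the same uniform sense.
\end{theorem}

Thus both the largest and the smallest null rejection probability converge to the nominal level. The theorem holds for every $\delta$, so it also gives uniformly exact confidence sets for the size of the break. Moreover, $\hat\delta-\delta$ and $\hat V$ do not depend on $\delta$ at all. A large break cannot inflate the variance estimator and so reduce power.

\section{Asymptotic Power Theory}\label{S4}

\subsection{The oracle test}

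Suppose that $v_t$ is Gaussian. Consider an oracle who knows the roots, $\mu$, $A$, and the law of $v_t$. The oracle also observes $v_{xt}$ for all $t\in\mathbb{Z}$ and $v_{ut}$ for $t\le0$. Put $a(L)=\psi(L)(1-\rho L)$, and set $X_t=0$ and $Y_t=0$ for $t\le0$. The oracle can transform the data, without loss of information, into
\begin{equation}\label{oracle}
a(L)Y_t-\pi(L)'v_{xt}+\sum_{j\ge t}\psi_jv_{u,t-j}=(g_t^o)'\beta+(z_t^o)'\delta+e_t,\qquad t=1,\dots,T,
\end{equation}
where $g_t^o=a(L)X_t$ and $z_t^o=a(L)(D_tX_t)$. Given the additional observations, the regressors are fixed and the $e_t$ are iid normal with known variance. So (\ref{oracle}) is a classical normal regression.

Let $\hat\delta^o$ be its least squares estimator of $\delta$, let $V^o$ be the conditional variance of $\hat\delta^o$, and let $W_T^o$ be the Wald statistic. The oracle test has exact chi-square critical values. Conditionally, it is uniformly most powerful among invariant tests, and among unbiased tests when $p=1$.

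\subsection{Comparison with the oracle}

\begin{theorem}\label{T2}
Let Assumption \ref{A4} hold. Take any sequence of Gaussian models in $\mathcal{P}_T$, with arbitrary $\delta$ and $\R$.

(a) $\R\hat V\R'\le O_p(\ell)\,\R V^o\R'$ in the positive semidefinite order. If $\R$ involves only slopes, $O_p(\ell)$ can be replaced by $O_p(1)$.

(b) Suppose that $\sqrt T(1-\rho)\to\infty$, or that $\sqrt T(1-\rho)\to0$ and $\R$ involves only slopes. Then
\[
(\R V^o\R')^{-1/2}\R(\hat\delta-\hat\delta^o)\to^p0,
\]
and the eigenvalues of $(\R V^o\R')^{-1}\R\hat V\R'$ converge to one in probability. At any fixed level, the probability that the tests based on $W_T$ and $W_T^o$ disagree tends to zero.
\end{theorem}

Part (b) places no restriction on the roots of the regressors. In particular, under near cointegration the test detects slope breaks of order $1/T$ with the same power as if the local-to-unity parameters were known.

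The threshold $T^{-1/2}$ is intrinsic to intercept breaks. The oracle's information about such a break is $O(T\nu^2+1)$. If $\sqrt T(1-\rho)$ stays bounded, even the oracle cannot detect a bounded shift with probability tending to one. By part (a), the ramp then costs at most a factor $\sqrt\ell$, which may be a power of $\log T$. The unmodified GLS statistic is not a usable alternative. For instance, if $m=0$, $\rho=1$, and $v_t$ is iid, it equals $e_{\tau+1}^2/\omega^2$, which is not chi-square for general innovations.

\section{The Chow Test in the Presence of an Unknown Break Date}\label{S5}

Let $\lambda_1,\dots,\lambda_J$ be finitely many distinct candidate break fractions in $(0,1)$. Carry out Steps 1--3 for each of them with $\R=I$, and attach the subscript $j$ to the results. Draw iid standard normal multipliers $\varepsilon_B^*$, common to all dates, and define
\[
S_j^*=\sum_B\varepsilon_B^*\sum_{t\in B}\hat h_{jt}\hat e_{jt},\qquad
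\hat p=P^*\Big(\max_j\,(S_j^*)'\hat\Omega_j^{-1}S_j^*\ge\max_jW_{Tj}\Big),
\]
where $P^*$ is probability given the data.

\begin{theorem}\label{T3}
Let Assumption \ref{A4} hold. For each $\alpha\in(0,1)$, $P(\hat p\le\alpha)\to\alpha$ uniformly over the models in $\mathcal{P}_T$ with $\delta=0$.
\end{theorem}

By the union bound, $\hat p$ is at most $J$ times the smallest chi-square p-value. A break at one of the candidate dates is therefore detected at the same rate as when the date is known.

\section{Conclusion}\label{S6}

We have shown that a Chow test can use one standard critical value across stationary, cointegrating, and spurious regressions and all cases in between, and can match the oracle's Gaussian power over most of this range.

The results have limits. Exact equivalence with the oracle is not claimed when $1-\rho$ is of order $T^{-1/2}$, or for intercept breaks when it is smaller. Long memory and changes in the law of $v_t$ are not covered. The search over dates is confined to a fixed finite set. Finally, the theory is asymptotic, and we have not examined the choice of $k$, $\ell$, and $b$ by simulation.

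\section{Appendix of Proofs}

Throughout, $C$ denotes a constant that is uniform over $\mathcal{P}_T$. Stochastic orders refer to an arbitrary sequence of models, and we pass to subsequences so that bounded deterministic quantities converge. For arrays indexed by $\cT$, we write $\langle g,g'\rangle=\sum_{t\in\cT}g_tg'_t$ and $\|g\|^2=\langle g,g\rangle$. The $L^r$ norm of a random variable is $\|\cdot\|_r$.

We begin with two preliminary facts.

\emph{Invariance.} Step 1 uses only pre-break values of $Y_t$, and its regressors absorb $X_t'\beta$ and its lags. Hence $\hat a(L)$ and $Y_t^*-\hat z_t'\delta$ do not depend on $(\beta,\delta)$. The same is then true of $\hat\delta-\delta$, $\hat e_t$, and $\hat V$. An affine change of $x_t$ only reparametrizes $\delta$. It replaces $\R$ by another matrix of rank $p$, which involves only slopes if $\R$ does. We therefore set $\beta=\delta=0$, $\mu=0$, and $A=I$, so that $X_{0t}=1$ and $X_{it}=\xi_{it}$.

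\emph{Cumulants.} Consider a joint cumulant of order two, three, or four of components of $v$, and let $j$ be the largest gap between the ordered dates. Replace each variable by its conditional mean given the $\varepsilon$'s at distance less than $j/2$ from its date. The variables then split into two independent groups, so the cumulant becomes zero. By H\"{o}lder's inequality,
\begin{equation}\label{cum}
|\text{cumulant}|\le C\vartheta^{j/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L1}]
By (\ref{cum}), the autocovariance generating function $\mathcal{G}(z)$ of $v_t$ is analytic and uniformly bounded on a fixed annulus around the unit circle. By Assumption \ref{A2}(iii), there is a thinner fixed annulus on which $\mathcal{G}_{xx}^{-1}$ is bounded and $\mathcal{G}_{u\cdot x}=\mathcal{G}_{uu}-\mathcal{G}_{ux}\mathcal{G}_{xx}^{-1}\mathcal{G}_{xu}$ has real part bounded away from zero. Hence $\mathcal{B}=\mathcal{G}_{ux}\mathcal{G}_{xx}^{-1}$ and $\log\mathcal{G}_{u\cdot x}=\sum_jc_jz^j$ have geometrically decaying coefficients.

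Take $\psi(z)=\exp(-\sum_{j\ge1}c_jz^j)$ and $\pi'=\psi\mathcal{B}$. Then $e_t=\psi(L)(v_{ut}-\mathcal{B}(L)v_{xt})$ is white noise with variance $\exp(c_0)$ and is orthogonal to $v_x$. Since $1/\psi$ is one-sided, past values of $v_u$ lie in the closed span of $v_x$ and past values of $e$. They are therefore orthogonal to $e_t$.
\end{proof}

The remaining proofs use the random norm
\[
\tn{g}^2=\|g\|^2+\langle g,e\rangle^2+\sum_B\Big(\sum_{t\in B}g_te_t\Big)^2 .
\]
A \emph{basic series of scale} $\sigma=\sigma(r)$ is an array
\[
\zeta_t=\sigma^{-1}\sum_{s=1}^{t-j}r^{t-j-s}U_s,
\]
where $U$ is a component of $v$, $|j|\le k$, and $r\in[0,1+\bar C/T]$. Taking $r=0$ shows that $U_{t-j}$ is a basic series of scale $1$. We also count the constant $1$ as a basic series, with scale $\sqrt T$.

\begin{lemma}\label{LA}
Let $U$ and $U'$ each be $e$ or a component of $v$.

(a) For deterministic coefficients,
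\[
\Big\|\sum_tc_tU_t\Big\|_4^2\le C\sum_tc_t^2,\qquad \var\Big(\sum_{t,s}c_{ts}U_tU'_s\Big)\le C\sum_{t,s}c_{ts}^2 .
\]

(b) If each $g_t$ is an affine function of $v_x$ with deterministic coefficients, then $E\tn{g}^2\le CE\|g\|^2$.

(c) Let $\zeta$ and $\zeta'$ be basic series of scales $\sigma\le\sigma'$, and let $|\varphi_t|\le1$ be deterministic. Then
\begin{align}
\var\big(T^{-1}\langle\varphi\zeta,\zeta'\rangle\big)&\le C\sigma^2/T,\label{c1}\\
\|T^{-1}\langle\varphi\zeta,\zeta'\rangle\|_2&\le C\sigma/\sigma',\label{c2}\\
\|T^{-1}\langle f\zeta,\zeta'\rangle\|_2&\le C\sigma/\sqrt T.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
(a) By (\ref{cum}) and Lemma \ref{L1}, the cumulants of $(e,v)$ up to order four are absolutely summable. This gives the first bound. For the second, expand the variance into covariances $\gamma$ and fourth cumulants, and use $2|c_{ts}c_{t's'}|\le c_{ts}^2+c_{t's'}^2$. The constant obtained is
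\begin{equation}\label{const}
\sum|\gamma_{UU}|\sum|\gamma_{U'U'}|+\Big(\sum|\gamma_{UU'}|\Big)^2+\sum|\mathrm{cum}(U,U',U,U')|,
\end{equation}
where the sums run over all lags.

(b) Since $e$ is orthogonal to $v_x$, every $g_te_t$ has mean zero. Apply (a) to $\langle g,e\rangle$ and to each block sum. By Assumption \ref{A2}(iii), the sum of the squared coefficients of $g$ is at most $CE\|g\|^2$.

(c) If one series is the constant, the claims follow from the first bound in (a). Otherwise write $\zeta=\sigma^{-1}\Psi U$ and $\zeta'=(\sigma')^{-1}\tilde\Psi U'$. Since $r^j\le C\exp(-j/\sigma^2)$ for $j\le T$, the operator norm of $\Psi$ is at most $C\sigma^2$ and the Frobenius norm of $\tilde\Psi$ is at most $C\sigma'\sqrt T$. Now (a) gives (\ref{c1}).

The mean $m_t=E\zeta_t\zeta_t'$ equals
\[
(\sigma\sigma')^{-1}\sum_{0\le s<t-j}\ \sum_{0\le s'<t-j'}r^s(r')^{s'}\gamma_{UU'}(s'+j'-s-j).
\]
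Hence $|m_t|\le C\sigma/\sigma'$, which gives (\ref{c2}). The term $(s,s')$ is missing from $m_t$ for at most $\max(s,s')$ dates in $\cT$. Therefore
\[
\sum_{t\in\cT}|m_t-m_{T-k}|\le\frac{C}{\sigma^2}\sum_{s\le T}r^s\sum_h|\gamma_{UU'}(h)|(s+k+|h|)\le C(\sigma^2+k).
\]
As $\sum_{\cT}f_t=O(\ell)$, we obtain $T^{-1}|\sum f_tm_t|\le C(\sigma^2+\ell)/T\le C\sigma/\sqrt T$. This proves (\ref{c3}).
\end{proof}

\begin{lemma}\label{LB}
Let $\eta_t=\sum_{j=0}^{K}C_jv_{x,t-j}$, where the deterministic matrices $C_j$ may depend on $T$, $\sum_j|C_j|^2=O(1)$, and $K=o(T)$. Put $s_t=(e_t\eta_t',e_t,v_t')'$. Suppose that its long run variance converges to $\Lambda$ and that $Ee_t^2$ converges, say to $\omega^2$. Fix a partition of $[0,1]$ into finitely many intervals $I$.

(a) The sums $T^{-1/2}\sum_{t/T\in I}s_t$ and $\sqrt\ell\sum_t\Delta f_te_t$ converge jointly to independent centered normal variables with variances $|I|\Lambda$ and $\omega^2$.

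(b) $T^{-1}\sum_{B\subset TI}(\sum_{t\in B}s_t)^{\otimes2}\to^p|I|\Lambda$ and $\ell\sum_B(\sum_{t\in B}\Delta f_te_t)^2\to^p\omega^2$.

The same holds with ramps at finitely many distinct break fractions, whose limits are independent.
\end{lemma}

\begin{proof}
\emph{Approximation.} Clip the coordinates of $v_t$ at $\pm R$, take the conditional mean given $\varepsilon_{t-R},\dots,\varepsilon_{t+R}$, and center. Call the result $v_t^R$. Define $e_t^R$ from $v^R$ using the filters of Lemma \ref{L1} truncated at $R$. Define $s_t^R$ from $(e^R,v^R)$, and center it.

The process $v^R$ satisfies Assumption \ref{A2}(ii) with constant $2\bar C$. Since $q>4$, $\|v_t-v_t^R\|_4\to0$ uniformly as $R\to\infty$. By (\ref{cum}) and dominated convergence, the constant (\ref{const}) tends to zero uniformly when $U$ is $e-e^R$ or a component of $v-v^R$. So the sum of $s_t-s_t^R$ over any $n$ consecutive dates has variance at most $\epsilon_Rn$, where $\epsilon_R\to0$. This controls the changes in the sums in (a), in the long run variance, and, by the Cauchy--Schwarz inequality, in the sums of squares in (b). It suffices to treat a fixed $R$, and we drop the superscript.

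\emph{Moments.} Now $s_t$ is $(K+4R)$-dependent. It is also uncorrelated beyond lag $8R$. To see this, expand a covariance at such a lag into cumulants. Because $\eta_t$ is one-sided, at most one date lies between the two dates of $s$, and every term has a factor that splits into independent groups. Hence the variance of a sum of $n$ consecutive terms is $n$ times the long run variance plus $O(1)$.

The fourth moment of such a sum is at most $C_Rn^2$. Indeed, consider a centered form $\sum c_{ts}U_tU'_s$. The terms with $|t-s|\le4R$, grouped by $t$, are finitely dependent and bounded by $C_R(\sum_sc_{ts}^2)^{1/2}$. The terms with $s<t-4R$, grouped by $t$, are martingale differences along each residue class of $t$ modulo $4R+1$. Their $L^4$ norms obey the same bound. The terms with $s>t+4R$ are treated symmetrically. Burkholder's inequality bounds the $L^4$ norm of the form by $C_R(\sum c_{ts}^2)^{1/2}$.

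\emph{Limits.} Delete from the sums of $s_t$ all dates within $K+\ell+4R$ of a break. The remaining terms are independent of the ramp sums. Cut them into segments of length $K'$, where $K+1\ll K'\ll T$, separated by gaps of length $K+4R$. The deleted terms are negligible in $L^2$, and the segments are independent. Lyapunov's theorem applies by the fourth moment bound. The same argument applies to each ramp sum, which proves (a).

In (b), the means converge because $b\to\infty$ and $b/\ell\to0$. By finite dependence and the fourth moment bound, the variances are $O((K+b)/T)$ and $O(b/\ell)$.
\end{proof}

Call a basic series \emph{slow} if $\sigma^2/T$ has a positive limit, and \emph{fast} otherwise. For a nonconstant slow series we may assume that $T(1-r)\to c$. The kernel $r^{t-s}1\{s\le t\}$, viewed as a function of $(t/T,s/T)$, then converges in $L^2$ to the Ornstein--Uhlenbeck kernel. Replace it by the averages of the limit kernel over the squares of a fine partition. The series becomes a step function whose values are linear in the sums of Lemma \ref{LB}(a). By Lemma \ref{LA}(a), the average mean square error vanishes as $T\to\infty$ and then the mesh tends to zero. We call this the \emph{step approximation}.

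The regressors of Step 1 span the same space as the vector of basic series
\[
Z_t=\big(1,\ (\xi_{i,t-k}/\sigma_i)_{i\le m},\ \sqrt\nu\,u_{t-k},\ (v_{u,t-j})_{1\le j<k},\ (v_{x,t-j}')_{-k\le j<k}\big)' .
\]

\begin{lemma}\label{LC}
(a) The eigenvalues of $T^{-1}\sum Z_tZ_t'$, summed over $k<t\le\tau$ or over $\cT$, are bounded away from zero and infinity in probability.

(b) $Y_t^*=e_t+\varpi_t-T^{-1/2}Z_t'\hat\theta$, where $\|\varpi\|=o_p(1)$ and $|\hat\theta|=O_p(\sqrt k)$.

(c) $\hat a(L)=\hat\psi(L)(1-\rho L)-\hat\kappa L^k$, where $\hat\psi(L)=\sum_{j<k}\hat\psi_jL^j$,
\[
\max_{j<k}|\hat\psi_j-\psi_j|=O_p(\sqrt{k/T}),\qquad \hat\kappa=O_p(\sqrt{k\nu/T}).
\]
\end{lemma}

\begin{proof}
(a) Partition $Z_t$ into slow and fast entries. Let $\bar\sigma$ be the largest fast scale, so that $\bar\sigma^2=o(T)$. All but at most $m+1$ fast entries have scale $1$. By (\ref{c2}), the off-diagonal block has squared Frobenius norm $O_p((\bar\sigma^2+k)/T)$. By (\ref{c1}), the fast block differs from its mean by $O_p((\bar\sigma^2+k^2)/T)$ in the same sense.

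Distinct fast entries at date $t$ involve disjoint sets of the variables $v_{is}$ and $v_{us}$. For each entry, the squared coefficients sum to at most $C$, and to at least $1/C$ if $t\ge\tau/2$. The spectral density bounds therefore control the eigenvalues of the mean of the fast block.

By the step approximation, the slow block converges in law, up to positive scale factors, to the Gram matrix of $1$ and some Ornstein--Uhlenbeck processes. The driving Brownian motion is nonsingular. A nontrivial linear combination thus has positive quadratic variation or is a nonzero constant. So these functions are almost surely linearly independent on every interval.

(b) The quantity $\sum_{j<k}\psi_jv_{u,t-j}-\sum_{|j|<k}\pi_j'v_{x,t-j}$ equals $u_t$ minus a linear function of $Z_t$. Write it as $e_t+\varpi_t$. Geometric decay and $k/\log T\to\infty$ give $E\|\varpi\|^2\to0$. Let $T^{-1/2}\hat\theta$ be the coefficient in its regression on $Z_t$. Since $EZ_te_t=0$, Lemma \ref{LA}(a) shows that each of the $O(k)$ entries of $T^{-1/2}\sum Z_te_t$ is bounded in $L^2$. Part (a) completes the argument.

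(c) Collect the coefficients on $u_t,\dots,u_{t-k}$ in (b), using $v_{ut}=(1-\rho L)u_t$.
\end{proof}

We next analyze the instrument. Put $w_{it}=(1-\rho L)X_{it}$, so that
\[
w_{0t}=1-\rho,\qquad w_{it}=v_{it}+(r_i-\rho)\xi_{i,t-1}\quad(i\ge1).
\]
Since $|r_i-\rho|\le C(\sigma_i^{-2}+\nu)$, we have $Ew_{it}^2\le Cn_i^2/T$. The root mean square of $X_{it}$ is at most $C\varsigma_i$, where $\varsigma_0=1$ and $\varsigma_i=\sigma_i$ for $i\ge1$. The definitions give
\begin{equation}\label{sizes}
\varsigma_0\le\sqrt\ell\,n_0,\qquad \varsigma_i\le n_i\ \ (i\ge1),\qquad \nu\varsigma_i^2/n_i^2\le\sqrt{\ell/T}\ \ (i\ge0).
\end{equation}
The last inequality follows from $n_0^2\ge2\nu\sqrt{T/\ell}$ and $n_i^2\ge2T\nu\sigma_i$. It implies that the error in the estimated root is always harmless:
\begin{equation}\label{root}
|\hat\kappa|\sqrt T\varsigma_i/n_i=O_p\big(\sqrt k(\ell/T)^{1/4}\big)=o_p(k^{-1/2}).
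\end{equation}

For any deterministic $\varphi_t$,
\begin{equation}\label{star}
\hat a(L)(\varphi_tX_{it})=\hat\psi(L)(\varphi_tw_{it})+\rho\hat\psi(L)(\Delta\varphi_tX_{i,t-1})-\hat\kappa\varphi_{t-k}X_{i,t-k}.
\end{equation}
We call the middle term the \emph{edge term}. By Lemma \ref{LC}(c), $|\hat\psi_j|\le O_p(1)(|\psi_j|+\sqrt{k/T})$ for all $j<k$, and this deterministic envelope has a bounded sum. Hence, if $|\varphi_t|\le1$ and $I$ is a deterministic interval of dates,
\begin{equation}\label{bulk}
\text{the first and third terms of (\ref{star}), restricted to $I$, have norm }O_p\big(n_i\sqrt{|I|/T}\big).
\end{equation}

Let $P_X$ and $P_Z$ be the projections on $X_{t-k}$ and on $Z_t$ over $\cT$, and let $M=I-P_X$. By Lemmas \ref{LA}(b) and \ref{LC}(a),
\begin{equation}\label{proj}
\tn{P_Xg}\le O_p(1)\|g\|\quad\text{simultaneously for all arrays }g.
\end{equation}
Define the ideal instrument
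\[
h_{it}=f_t\sum_{j<k}\psi_jw_{i,t-j}+1\{i=0\}\rho\psi(1)\Delta f_t ,
\]
and note that $\|h_i\|=O_p(n_i)$.

\begin{lemma}\label{LD}
For $i,l\in\{0,\dots,m\}$:

(a) $\tn{\hat h_i-Mh_i}=o_p(n_i/\sqrt k)$.

(b) $\|P_Z\hat h_i\|=o_p(n_i/\sqrt k)$.

(c) $\max_I\|\hat h_i1_I\|=o_p(n_i/\sqrt k)$, where $I$ ranges over intervals of at most $k+b$ dates.

(d) $\langle\hat h_i,\hat z_l\rangle=\langle\hat h_i,\hat h_l\rangle+o_p(n_in_l)$.
\end{lemma}

\begin{proof}
(a) Start from (\ref{star}) with $\varphi=f$. By Lemma \ref{LA}(b), (\ref{sizes}), and (\ref{root}), the following successive changes cost the stated amounts in $\tn{\cdot}/n_i$.
\begin{center}
\begin{tabular}{ll}
Drop the third term & $o_p(k^{-1/2})$\\
Replace $\hat\psi_j$ by $\psi_j$ & $O_p(k^{3/2}/\sqrt T)$\\
Replace $f_{t-j}$ by $f_t$ in the first term & $O_p(\sqrt{\ell/T})$\\
For $i\ge1$, drop the edge term & $O_p(\ell^{-1/2})$\\
For $i=0$, replace the edge term by $\rho\psi(1)\Delta f_t$ & $O_p(\sqrt{k/\ell})$
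\end{tabular}
\end{center}
Here we used the facts that $f_{t-j}=f_t$ outside $2\ell$ dates, $\|\Delta f\|^2=1/\ell$, and $\|L^j\Delta f-\Delta f\|^2=2j/\ell^2$. Each cost is $o_p(k^{-1/2})$ by Assumption \ref{A4}. Now apply (\ref{proj}).

(b) Put $\chi=\min\{1,\nu\sqrt{T\ell}\}$ and $\bar h=\sqrt Th_i/n_i$. We claim that, for any basic series $\zeta$ of scale $\sigma$,
\begin{equation}\label{orth}
\|T^{-1}\langle\bar h,\zeta\rangle\|_2\le C(\chi\sigma+\sqrt\ell)/\sqrt T .
\end{equation}
For $i\ge1$, $\bar h$ is $f$ times a combination of basic series of scales $1$ and $\sigma_i$. The absolute coefficients sum to at most $C$ for scale $1$ and to at most $C(\sigma_i^{-1}+\chi)$ for scale $\sigma_i$. So (\ref{c3}) gives the claim. For $i=0$, the coefficient on $f$ is $O(\chi)$, and (\ref{c3}) applies again. The coefficient on $\Delta f$ is $O(\sqrt{T\ell})$ and $\sum|\Delta f_t|=1$, which contributes $O(\sqrt{\ell/T})$.

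We must show that the bound survives multiplication by $M$. Let $\bar X_0,\dots,\bar X_m$ be the first $m+1$ entries of $Z$. Let $G$ be their Gram matrix divided by $T$, and let $\mathcal{D}=\mathrm{diag}(\sigma_0,\dots,\sigma_m)$ with $\sigma_0=\sqrt T$. By (\ref{c2}), $\mathcal{D}^{-1}G\mathcal{D}=O_p(1)$. Its determinant is $\det G$, which is bounded away from zero in probability. Cramer's rule gives $\mathcal{D}^{-1}G^{-1}\mathcal{D}=O_p(1)$. Together with $G^{-1}=O_p(1)$ and (\ref{orth}), this yields
\[
P_X\bar h=\sum_jc_j\bar X_j,\qquad c_j=O_p\big((\chi\sigma_j+\sqrt\ell)/\sqrt T\big).
\]
By (\ref{c2}), $(\chi\sigma_j+\sqrt\ell)\|T^{-1}\langle\bar X_j,\zeta\rangle\|_2\le C(\chi\sigma+\sqrt\ell)$. Thus (\ref{orth}) holds for $M\bar h$ up to one $O_p(1)$ factor that is common to all $\zeta$.

The array $M\bar h$ is orthogonal to the $\bar X_j$. The other entries of $Z$ are $O(k)$ series of scale $1$ and one series of scale $\nu^{-1/2}$. Since $\chi\le\sqrt\chi$, we have $\chi\nu^{-1/2}\le(T\ell)^{1/4}$. Summing squares and using Lemma \ref{LC}(a),
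\[
\|P_ZMh_i\|^2/n_i^2=O_p\big(k\ell/T+\sqrt{\ell/T}\big)=o_p(1/k).
\]
Part (a) transfers this bound to $\hat h_i$.

(c) The ramp part of $Mh_i/n_i$ has squared norm $O((k+b)/\ell)=o(1/k)$ on any such $I$. The rest is a combination, with $O_p(1)$ coefficients, of a fixed number of arrays $T^{-1/2}\zeta_t$ with $E\zeta_t^4\le C$. Divide $\cT$ into intervals $I'$ of length $k+b$. Each $I$ meets at most two of them, and
\[
E\max_{I'}\Big(T^{-1}\sum_{I'}\zeta_t^2\Big)^2\le\sum_{I'}E\Big(T^{-1}\sum_{I'}\zeta_t^2\Big)^2\le C(k+b)/T=o(k^{-2}).
\]
Again apply (a).

(d) Write $D_t=f_t+(1-\lambda)+\varphi_t$, and split $\hat z_l$ accordingly. The part with $f$ contributes exactly $\langle\hat h_i,\hat h_l\rangle$. The array $\hat a(L)X_l$ lies in the span of $Z$ and has norm $O_p(n_l)$ by (\ref{bulk}). By (b), it contributes $o_p(n_in_l)$.

It remains to treat $\hat a(L)(\varphi X_l)$, which is supported on the window $|t-\tau|\le\ell$. Its edge term has norm $O_p(\varsigma_l)=O_p(\sqrt\ell\,n_l)$, and the rest has norm $O_p(n_l\sqrt{\ell/T})$. On this window, $\hat h_i$ equals the edge term for $f$ up to $O_p(n_i\sqrt{\ell/T})$. This follows from (\ref{bulk}) and from the fact that the subtracted projection is a combination of the $T^{-1/2}\bar X_j$ with $O_p(n_i)$ coefficients. As $\ell/\sqrt T\to0$, only the product of the two edge terms matters:
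\[
\rho^2\sum_{j,j'<k}\hat\psi_j\hat\psi_{j'}\big\langle L^j(\Delta f\cdot LX_i),\,L^{j'}(\Delta\varphi\cdot LX_l)\big\rangle .
\]
Since $|\Delta f_t|\le1/\ell$ and $\sum|\Delta\varphi_t|\le2$, each inner product has $L^1$ norm at most $C\varsigma_i\varsigma_l/\ell$. By (\ref{sizes}), this is $o(n_in_l)$ unless $i=l=0$. In that case $\Delta\varphi=\Delta D-\Delta f$, and the inner product equals
\[
\frac1\ell-\frac{\ell-|j-j'|}{\ell^2}=\frac{|j-j'|}{\ell^2}\le\frac k\ell\,n_0^2=o(n_0^2).
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
\emph{Structure of the instrument.} Let $\mathcal{S}$ consist of $0$ and the indices $i$ for which $\xi_i$ is slow. Let $\tilde X_t$ have entries $1$ and $\xi_{it}/\sqrt T$ for $i\in\mathcal{S}\setminus\{0\}$. Let $F_t$ be the residual from regressing $f_t\tilde X_t$ on $\tilde X_t$. Put $\eta_{0t}=0$ and
\[
\eta_{it}=\frac{\sqrt T}{n_i}\sum_{j<k}\psi_j\big[v_{i,t-j}+1\{i\notin\mathcal{S}\}(r_i-\rho)\xi_{i,t-j-1}\big]\qquad(i\ge1).
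\]
This is a combination of fast basic series whose absolute coefficients have a bounded sum. Define the finite limits
\[
\Gamma_0=\lim\frac{\psi(1)(1-\rho)\sqrt T}{n_0},\qquad
\Gamma_i=\lim\frac{\psi(1)(r_i-\rho)T}{n_i}\ \ (i\in\mathcal{S}\setminus\{0\}),\qquad
\gamma=\lim\frac{\psi(1)\rho}{\sqrt\ell\,n_0}.
\]
Let $\Gamma$ be the matrix that multiplies coordinate $i\in\mathcal{S}$ by $\Gamma_i$ and places it in position $i$ of $\mathbb{R}^{m+1}$. Let $\iota=(1,0,\dots,0)'$.

Since $E(\xi_{it}-\xi_{i,t-j})^2\le Ck$ for $j\le k$, lags of slow series can be replaced by current values. By Lemma \ref{LA}(b),
\[
N^{-1}h_t=T^{-1/2}f_t(\eta_t+\Gamma\tilde X_t)+\gamma\sqrt\ell\,\Delta f_t\,\iota
\]
up to $o_p(1)$ in $\tn{\cdot}$. Now apply $M$. The projection of $T^{-1/2}f\eta$ is negligible by (\ref{c3}). That of $\sqrt\ell\Delta f$ has norm $O_p(\sqrt{\ell/T})$. By (\ref{c2}), the fast regressors have a negligible effect on the projection of $f\tilde X$. With (\ref{proj}) and Lemma \ref{LD}(a), we obtain $\tn{\hat h_i/n_i-g_i}\to^p0$, where
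\begin{equation}\label{g}
g_t=T^{-1/2}(f_t\eta_t+\Gamma F_t)+\gamma\sqrt\ell\,\Delta f_t\,\iota .
\end{equation}

Choose $K=o(T)$ such that $k$ and all fast $\sigma_i^2$ are $o(K)$. Replace $\eta_t$ by its stationary version, with the moving average truncated at lag $K$. The error has bounded variance for $t\le K+k$ and uniformly vanishing variance afterwards, so it is negligible by Lemma \ref{LA}(b). Outside the ramp term, we may likewise replace $f_t$ by $f(t/T)$, where $f(s)=1\{s>\lambda\}-(1-\lambda)$.

\emph{Joint limit.} Let $(B_\eta',B_e,B_v')'$ be a Brownian motion with the variance $\Lambda$ of Lemma \ref{LB}. Let $B_x$ be the part of $B_v$ corresponding to $v_x$, and let $\Lambda_0$ be the variance of $(B_\eta',B_e)'$. Lemma \ref{L1} and Assumption \ref{A3}(ii) imply that
\begin{equation}\label{indep}
(B_\eta,B_e)\text{ is independent of }B_x .
\end{equation}
This is the only use of Assumption \ref{A3}(ii), and it is irrelevant if $\mathcal{S}=\{0\}$.

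Let $\tilde X(\cdot)$ be the limit of $\tilde X_t$. Let $F(\cdot)$ be the $L^2[0,1]$ residual of $f\tilde X$ on $\tilde X$. Both are functions of $B_x$. Put $\Sigma=\lim\var(\eta_t)$. We claim that, jointly,
\begin{align*}
\sum_tg_te_t&\to^dS:=\int_0^1f\,dB_\eta+\Gamma\int_0^1F\,dB_e+\gamma\omega\mathcal{Z}_0\iota,\\
\sum_B\Big(\sum_{t\in B}g_te_t\Big)^{\otimes2}&\to^d\Omega:=\int_0^1(fI,\ \Gamma F)\Lambda_0(fI,\ \Gamma F)'ds+\gamma^2\omega^2\iota\iota',\\
\sum_tg_tg_t'&\to^dQ:=\lambda(1-\lambda)\Sigma+\Gamma\Big(\int_0^1FF'ds\Big)\Gamma'+\gamma^2\iota\iota',
\end{align*}
where $\mathcal{Z}_0$ is an independent standard normal variable.

To prove this, apply the step approximation to $\tilde X$, using partitions that contain $\lambda$. Lemma \ref{LA}(b) controls its error in $\tn{\cdot}$. The regression coefficient in $F_t$ is a continuous function of Gram matrices and converges jointly with the other terms. For step functions, the first two limits follow from Lemma \ref{LB}. Blocks that meet the ramp or a partition point contribute $O_p(\ell/T)$ to the squared block sums of the non-ramp part. So the cross terms with the ramp vanish. As the mesh tends to zero, the step integrals converge to the stated integrals because of (\ref{indep}). For the third limit, (\ref{c1}) gives the term in $\Sigma$, and (\ref{c2}) removes the products of $\eta$ and $F$.

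By (\ref{indep}), $S$ is centered normal with variance $\Omega$ given $B_x$, while $Q$ and $\Omega$ are functions of $B_x$.

\emph{Nonsingularity.} If $c'F\equiv0$, then $fc'\tilde X\equiv\tilde c'\tilde X$ for some $\tilde c$. Linear independence on $[0,\lambda]$ and on $[\lambda,1]$ gives $-(1-\lambda)c=\tilde c=\lambda c$, so $c=0$. Thus $\int FF'>0$ almost surely.

By Assumption \ref{A2}(iii), $\Sigma\ge\mathrm{diag}(d_0,\dots,d_m)/C$, where $d_i$ is the limiting sum of squared moving average coefficients of $\eta_i$. The definitions of $\nu$ and $\sigma_i$ give
\[
n_0^2\le C\big(T(1-\rho)^2+\rho^2/\ell\big),\qquad n_i^2\le CT\big(1+(r_i-\rho)^2\sigma_i^2\big).
\]
The truncated filter $\sum_{j<k}\psi_jz^j$ is bounded away from zero on $|z|=1$ for large $T$. Hence $d_i>0$ for $i\notin\mathcal{S}$, $d_i+\Gamma_i^2>0$ for $i\in\mathcal{S}\setminus\{0\}$, and $\Gamma_0^2+\gamma^2>0$. It follows that $Q>0$ almost surely. Assumption \ref{A3}(i) gives $\Lambda_0\ge\mathrm{diag}(\Sigma,1)/\bar C$, so $\Omega\ge Q/\bar C>0$.

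\emph{The feasible statistics.} By Lemmas \ref{LC} and \ref{LD}(b),
\[
|\langle\hat h_i,Y^*-e\rangle|\le\|\hat h_i\|\|\varpi\|+\|P_Z\hat h_i\|\,O_p(\sqrt k)=o_p(n_i).
\]
By Lemma \ref{LD}(d), $N^{-1}\hat HN^{-1}=\sum g_tg_t'+o_p(1)$. Therefore
\begin{equation}\label{lin}
N(\hat\delta-\delta)=\Big(\sum g_tg_t'\Big)^{-1}\sum g_te_t+o_p(1)\to^dQ^{-1}S.
\end{equation}

Outside the $k$ dates following $\tau$, we have $\hat z_t=D_t\hat a(L)X_t$. So (\ref{bulk}), (\ref{lin}), and Lemma \ref{LC} give $\|\hat e-e\|=O_p(\sqrt k)$, the omitted dates included. By Lemma \ref{LD}(c),
\[
\sum_B\Big(\sum_{t\in B}\hat h_{it}(\hat e_t-e_t)\Big)^2\le\max_B\|\hat h_i1_B\|^2\,\|\hat e-e\|^2=o_p(n_i^2).
\]
Consequently,
\begin{equation}\label{blocks}
\sum_B\Big|\sum_{t\in B}\big(N^{-1}\hat h_t\hat e_t-g_te_t\big)\Big|^2\to^p0 .
\end{equation}
Thus $N\hat VN\to^dV:=Q^{-1}\Omega Q^{-1}$, jointly with (\ref{lin}). Given $B_x$, the vector $Q^{-1}S$ is centered normal with variance $V$.
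\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take any sequence of models and matrices $\R$, and normalize them by invariance. Write $\R N^{-1}=E_TO_T$, where $E_T$ is positive definite and $O_T$ has orthonormal rows. Pass to a subsequence along which $O_T\to O$ and Lemma \ref{L2} holds. The factor $E_T$ cancels, and so
\[
W_T(\delta)\to^d(OV^{1/2}\mathcal{Z})'(OVO')^{-1}(OV^{1/2}\mathcal{Z})\sim\chi_p^2 .
\]
The limit law is continuous, so the distribution functions converge uniformly. Since every sequence has such a subsequence, the supremum in the theorem tends to zero. The same argument applies to the t statistic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The oracle statistics have the same invariance as ours. In this proof, norms are taken over $t=1,\dots,T$, and arrays defined on $\cT$ are extended by zero. We have
\begin{equation}\label{zo}
z_{it}^o=\psi(L)(D_tw_{it})+\rho X_{i\tau}\psi(L)\Delta D_t .
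\end{equation}

(a) By (\ref{sizes}) and (\ref{zo}), $\|z_i^o\|=O_p(n_i)$ for $i\ge1$, and $\|z_0^o\|=O(\sqrt T\nu+1)=O(\sqrt\ell\,n_0)$. Also,
\[
V^o\ge\omega^2\Big(\sum z_t^o(z_t^o)'\Big)^{-1}\ge\frac{\omega^2}{m+1}\mathrm{diag}\big(\|z_i^o\|^{-2}\big).
\]
Lemma \ref{L2} gives $\hat V\le O_p(1)N^{-2}$, and both claims follow.

(b) Under Gaussianity, $e$ is iid and independent of $v_x$. Hence $\Lambda_0=\omega^2\mathrm{diag}(\Sigma,1)$ and $\Omega=\omega^2Q$. Therefore
\begin{equation}\label{Vg}
N\hat VN=\omega^2\Big(\sum g_tg_t'\Big)^{-1}+o_p(1).
\end{equation}

\emph{Suppose that $\sqrt T(1-\rho)\to\infty$.} Then $\varsigma_i/n_i\le1/(\sqrt T\nu)\to0$ for all $i$. So the impulse in (\ref{zo}) and the initial impulse in $g^o$ are negligible. Also $\gamma=0$, and for $i\in\mathcal{S}$ we have $d_i=0$ and $\Gamma_i\neq0$. Up to $o_p(1)$ in Euclidean norm,
\[
N^{-1}g^o=T^{-1/2}(\eta+\Gamma\tilde X),\qquad N^{-1}\big(z^o-(1-\lambda)g^o\big)=T^{-1/2}f(\eta+\Gamma\tilde X).
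\]
The first array has a nonsingular limiting Gram matrix, which is block diagonal between $\mathcal{S}$ and its complement by (\ref{c2}). By (\ref{c3}), $f\eta$ is asymptotically orthogonal to it. By (\ref{c2}), $f\tilde X$ is asymptotically orthogonal to $\eta$. Hence the residual of $N^{-1}z^o$ on $g^o$ equals the array $g$ of (\ref{g}) up to $o_p(1)$ in norm.

The difference is a function of $v_x$, so its inner product with $e$ is $o_p(1)$. By the Frisch--Waugh theorem, (\ref{lin}) and (\ref{Vg}) also hold for $\hat\delta^o$ and $V^o$.

\emph{Suppose that $\sqrt T(1-\rho)\to0$.} Then $\Gamma_i=0$ for $i\ge1$. The slope part of $g$ is $T^{-1/2}f\eta$, and $Q$ is block diagonal between the intercept and the slopes. Up to $o(1)$ in norm, $g_0^o$ and $z_0^o$ are $\psi(L)$ applied to unit impulses at dates $1$ and $\tau+1$. For $i\ge1$, up to $o_p(1)$ in norm,
\[
g_i^o/n_i=T^{-1/2}\eta_i,\qquad \big(z_i^o-X_{i\tau}z_0^o-(1-\lambda)g_i^o\big)/n_i=T^{-1/2}f\eta_i .
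\]
The arrays $g_0^o$, $z_0^o$, and $g_i^o/n_i$ have a nonsingular limiting Gram matrix. They are asymptotically orthogonal to $T^{-1/2}f\eta$, by (\ref{c3}) and the summability of $\psi_j$. As before, the slope blocks of (\ref{lin}) and (\ref{Vg}) hold for the oracle.

In both cases, the factorization $\R N^{-1}=E_TO_T$ gives the first two claims. They imply that $\sqrt{W_T}=(1+o_p(1))\sqrt{W_T^o}+o_p(1)$ for any sequence of values of $\delta$. Conditionally, $\sqrt{W_T^o}$ is the norm of a normal vector with identity variance. The probability that it lies within $\epsilon$ of a fixed number is $O(\epsilon)$, whatever the mean. Hence the tests disagree with vanishing probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $W_{Tj}=S_{Tj}'\hat\Omega_j^{-1}S_{Tj}$, where $S_{Tj}=\sum_t\hat h_{jt}Y^*_{jt}$. When $\delta=0$, the proof of Lemma \ref{L2} applies at each candidate date. The objects $N$, $\eta$, $\tilde X$, $\Gamma$, and $\gamma$ are common to all dates. Use partitions containing every $\lambda_j$ and the last statement of Lemma \ref{LB}. The stacked vector $(N^{-1}S_{Tj})_j$ then converges, along a subsequence, to a limit that is centered normal given $B_x$. The stacked block sums of squares converge jointly to its conditional variance $\boldsymbol\Omega$. By (\ref{blocks}), the $P^*$-variance of $(N^{-1}S_j^*)_j$ has the same limit.

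For a centered normal vector $(S_j)_j$ with variance $\boldsymbol\Omega$, let
\[
\Phi(c,\boldsymbol\Omega)=P\big(\max_jS_j'\Omega_{jj}^{-1}S_j\ge c\big).
\]
Each quadratic form is chi-square, so the maximum has no atoms. Thus $\Phi$ is jointly continuous wherever the diagonal blocks are nonsingular. By the continuous mapping theorem and the probability integral transform given $B_x$, $\hat p$ converges to the uniform law. The subsequence argument gives uniformity.
\end{proof}

\end{document}
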